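\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Holomorphic extension by Taylor's formula]{Holomorphic extension from a convex hypersurface by Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Baracco's theorem that suitable $(2n-2)$-parameter families of stationary discs test the holomorphic extendibility of real analytic functions from the real analytic boundary of a strictly convex domain in $\C^n$. Taylor's formula and the mean value property take the place of the propagation theory of CR functions.
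\newline
MSC: 32V10, 32V25, 32D15
\end{abstract}
\maketitle

\section{Testing holomorphic extension on stationary discs}

A family of discs attached to the boundary of a domain $D\subset\C^n$ is a testing family if a function on $\partial D$ which extends holomorphically along each of them must extend holomorphically to $D$. The sections by all complex lines have this property (Stout \cite{S77}), and so do those which meet a given open subset of $D$ (Agranovsky and Semenov \cite{AS91}). In the ball, the lines through two interior points test real analytic functions (Agranovsky \cite{A09}) and also smooth ones (Globevnik \cite{G09}). For real analytic functions on a strictly convex boundary, Baracco \cite{B09} found a general sufficient condition on families of Lempert's stationary discs. His proof builds a CR function on the union of the lifts of the discs and extends it by the propagation theorem of Hanges and Treves \cite{HT83}. It then continues the function to $D\times\PP^{n-1}$, using the real analytic foliation of this manifold by the lifts.

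We prove the same theorem without the CR function, the propagation theorem or the foliation. The argument takes place in the disc algebra, and it needs from Lempert's theory only that a stationary disc is determined continuously by its center and direction.

Throughout, $n\ge2$ and $D=\{\rho<0\}\subset\subset\C^n$ is strictly convex with $C^\omega$ boundary: near $\partial D$, the defining function $\rho$ is real analytic with positive definite real Hessian. We write $\rho_z=(\rho_{z_1},\dots,\rho_{z_n})$ and $\zeta\cdot z=\sum\zeta_az_a$. The unit disc is $\Delta$, and $\A$ is the closed subalgebra of $C(\partial\Delta)$ of functions which extend holomorphically to $\Delta$; we identify them with their extensions. By Webster \cite{W78}, the projectivized conormal bundle
$$
N=\{(z,[\rho_z(z)]):z\in\partial D\}\subset\C^n\times\PP^{n-1}
$$
is maximally totally real.

\begin{Def}
A holomorphic map $\phi:\Delta\to D$, smooth on $\bar\Delta$ and with $\phi(\partial\Delta)\subset\partial D$, is a stationary disc if for some positive function $p$ on $\partial\Delta$ we have
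$$
\psi(\tau):=\tau p(\tau)\rho_z(\phi(\tau))\in\A^n.
$$
A function $f$ on $\partial D$ extends holomorphically along $\phi$ if $f\circ\phi\in\A$.
\end{Def}

Following \cite{L81}, we normalize $p$ by $\psi\cdot\phi'=1$. Then $\psi$ has no zeros and
\begin{equation}\label{dual}
\psi=\frac{\rho_z(\phi)}{\rho_z(\phi)\cdot\phi'}\qquad\text{on }\partial\Delta.
\end{equation}
We put $\gamma=(\phi,\psi)$. The lift of $A=\phi(\Delta)$ is $A^*=(\phi,[\psi])(\Delta)\subset D\times\PP^{n-1}$. It is unchanged when $\phi$ is composed with an automorphism of $\Delta$.

Fix a stationary disc $A_o=\phi_o(\Delta)$. Let $\mathcal V=\{\phi_t\}$ be a smooth family of stationary discs, with $t$ near $0$ in $\R^{2n-2}$ and $\phi_0=\phi_o$, and let $M$ be the union of their lifts. The parameters are understood to be independent, so that $(t,\tau)\mapsto(\phi_t(\tau),[\psi_t(\tau)])$ presents $M$ as an immersed manifold of dimension $2n$ (see Remark~\ref{conv}). Let $M^{\rm reg}$ be the set where its CR dimension is $1$, that is, where $TM$ spans the tangent space of $\C^n\times\PP^{n-1}$ over $\C$. Along $A_o^*$ the latter space is $\C^{2n}/\C(0,\psi_o)$. Thus the point of $A_o^*$ with parameter $\tau$ is regular exactly when $J(\tau)\ne0$, where
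\begin{equation}\label{J}
J:=\det\big(\partial_{t_1}\gamma_t,\ \dots,\ \partial_{t_{2n-2}}\gamma_t,\ \gamma_o',\ (0,\psi_o)\big)\big|_{t=0}\in\A.
\end{equation}
For several such families $\mathcal V_1,\dots,\mathcal V_k$, the hypothesis of \cite{B09} is
\begin{equation}\label{cover}
A_o^*\subset\bigcup_jM_j^{\rm reg}.
\end{equation}
It says that the determinants $J_1,\dots,J_k$ have no common zero in $\Delta$.

\begin{Thm}[Baracco]\label{main}
Assume that $\mathcal V_1,\dots,\mathcal V_k$ satisfy \eqref{cover}. If $f\in C^\omega(\partial D)$ extends holomorphically along all discs of these families, then $f$ is the boundary value of a holomorphic function in $D$.
\end{Thm}

Section~\ref{proof} contains the whole proof and is independent of the next two theorems. These recover the explicit testing families of \cite{B09}, for which $J$ can be computed.

Let $z_o\in\bar D$ and let $A_o$ pass through $z_o$. The nearby discs through $z_o$ form a smooth $(2n-2)$-parameter family, which we normalize by $\phi_t(0)=z_o$ if $z_o\in D$ and by $\phi_t(1)=z_o$ if $z_o\in\partial D$. The map $(t,\tau)\mapsto\phi_t(\tau)$ is a local diffeomorphism, up to the boundary, wherever $\phi_t(\tau)\ne z_o$. For these facts see \cite{L81} in the first case, and \cite{CHL88} and \cite[Theorems B and C]{W21} in the second.

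\begin{Thm}\label{pencil}
For the family of discs through $z_o$ there is a constant $c\ne0$ such that
\begin{itemize}
\item[(i)] $J(\tau)=c\,\tau^{n-1}$ if $z_o\in D$;
\item[(ii)] $J(\tau)=c\,(\tau-1)^{2n-2}$ if $z_o\in\partial D$.
\end{itemize}
\end{Thm}

\begin{proof}
For $\tau=e^{i\theta}$ and real $\lambda$, consider the map
$$
(t,\theta,\lambda)\mapsto(z,\zeta)=\big(\phi_t(\tau),\lambda\tau^{-1}\psi_t(\tau)\big).
$$
At $t=0$, $\lambda=1$, the determinant of its partial derivatives is $i\tau^{1-n}J$. Since $z\in\partial D$ and $\zeta\in\R\rho_z(z)$, the form $\zeta\cdot dz$ pulls back to an imaginary form. The $n$-th power of its differential is $\pm n!\,dz_1\wedge\dots\wedge d\zeta_n$, so $(i\tau)^{1-n}J$ is real on $\partial\Delta$. Comparing Fourier coefficients gives
$$
J=\sum_{l=0}^{2n-2}a_l\tau^l,\qquad |a_l|=|a_{2n-2-l}|.
$$
Also $J(-1)\ne0$: at $\tau=-1$ the vectors $\partial_{t_i}\gamma_t$ and $i\tau\gamma_o'$ give a real basis of $TN$, which is totally real.

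(i): In the first $n$ rows of \eqref{J}, all columns but one vanish at $0$. Hence $J=O(\tau^{n-1})$, and only $a_{n-1}$ survives.

(ii): At $\tau=1$, the first $2n-2$ columns of \eqref{J} are multiples of the last. Hence $J$ vanishes there to order $2n-2$.
\end{proof}

\begin{Thm}[Baracco]\label{points}
Each of the following is a testing family for $C^\omega(\partial D)$:
\begin{itemize}
\item[(i)] the stationary discs which contain at least one of two given distinct points of $D$;
\item[(ii)] the stationary discs whose boundary contains a given point of $\partial D$.
\end{itemize}
\end{Thm}

\begin{proof}
In (i), take for $A_o$ the stationary disc joining the two points \cite{L81}. By Theorem~\ref{pencil}, each of the two families has one singular point on $A_o^*$, and these lie over different points of $D$. In (ii), take any disc of the family; then $J$ has no zero in $\Delta$. In both cases \eqref{cover} holds and Theorem~\ref{main} applies.
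\end{proof}

\begin{Rem}\label{conv}
Our conventions on the families only make the hypothesis of \cite{B09} explicit. A family which does not contain $A_o$ contributes nothing to \eqref{cover}, because distinct discs have disjoint lifts \cite[Theorem 2.5]{BTZ07}. If $M$ is given just as a set, a CR manifold of dimension $2n$ near a point of $A_o^*$, then a slice of $M$ transversal to $A_o^*$ supplies independent parameters (cf.\ \cite[\S2]{BTZ07}). The slice may vary with the point, since the proof below allows infinitely many families.
\end{Rem}

\begin{Rem}
Adding the variable $[\zeta]$ and then proving independence of it is the method of \cite{T04} and \cite{BTZ07}. The function $F$ below, and the plan of passing from one disc to all, are taken from \cite{B09}. Step~1 is close in spirit to Ivashkovich's non-linear Levi theorem \cite{I12}, and Jacobians of families of discs are used for Morera problems by Agranovsky \cite{A07}. Step~2 is the classical power series argument for the continuity principle, which Baracco and Fassina \cite{BF18} apply to lifts in the ball.
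\end{Rem}

\section{Proof of Theorem~\ref{main}}\label{proof}

We use two classical results. The Hartogs--Bochner theorem \cite[Theorem~2.3.2$'$]{H90} says that a smooth CR function on $\partial D$ is the boundary value of a holomorphic function in $D$. The other result is Lempert's \cite{L81}; see also \cite[(2.0)]{BTZ07}.

\begin{Pro}\label{lempert}
Given $z\in D$ and a unit vector $v\in S^{2n-1}$, exactly one stationary disc $\phi_{z,v}$ satisfies $\phi_{z,v}(0)=z$ and $\phi_{z,v}'(0)\in\R_{>0}\,v$. It depends continuously on $(z,v)$ in the norm of $C^1(\bar\Delta)$.
\end{Pro}

By \eqref{dual}, $\gamma_{z,v}\in\A^{2n}$ is then continuous in $(z,v)$ as well.

Regard $f$ as a function on $N$. Since $f$ and $N$ are real analytic and $N$ is maximally totally real, $f$ extends holomorphically to a neighborhood of $N$. In homogeneous coordinates, this is a holomorphic function $F(z,\zeta)$ on an open subset of $\C^{2n}$, of degree $0$ in $\zeta$, with
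\begin{equation}\label{F}
F(z,\lambda\rho_z(z))=f(z),\qquad z\in\partial D,\ \lambda\in\C\setminus\{0\}.
\end{equation}
Call a stationary disc \emph{good} if $(\partial^\alpha F)\circ\gamma\in\A$ for every multi-index $\alpha$.

\medskip\noindent
{\it Step 1: the disc $\phi_o$ is good.}
For $w\in\A^{2n}$ of small norm, Taylor's formula gives, uniformly on $\partial\Delta$,
\begin{equation}\label{taylor}
F(\gamma_o+w)=\sum_\alpha c_\alpha w^\alpha,\qquad c_\alpha:=\frac{(\partial^\alpha F)\circ\gamma_o}{\alpha!}\in C(\partial\Delta).
\end{equation}
Let $m\ge0$ and suppose, by induction, that $c_\alpha\in\A$ for $|\alpha|<m$. Take one of the families and add two trivial parameters to it: for small $s=(t,r,\lambda)\in\R^{2n}$ put
$$
\Gamma_s(\tau)=\big(\phi_t,(1+\lambda)\psi_t\big)\Big(\frac{\tau+r}{1+r\tau}\Big).
$$
By \eqref{F} and the hypothesis on $f$, we have $F\circ\Gamma_s\in\A$. Moreover $\Gamma_s=\gamma_o+Bs+o(|s|)$ in $\A^{2n}$, where $B$ is the matrix in \eqref{J} with the column $\gamma_o'$ multiplied by $1-\tau^2$. Hence, for every $s\in\R^{2n}$,
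$$
\sum_{|\alpha|=m}c_\alpha(Bs)^\alpha
=\lim_{\epsilon\to0}\epsilon^{-m}\Big(F\circ\Gamma_{\epsilon s}-\sum_{|\alpha|<m}c_\alpha(\Gamma_{\epsilon s}-\gamma_o)^\alpha\Big)\in\A,
$$
the limit being uniform. So the left side is a polynomial in $s$ with coefficients in $\A$. Substituting $s=(\operatorname{adj}B)x$, with $x$ a vector of indeterminates, we find
\begin{equation}\label{poles}
(\det B)^m\,c_\alpha\in\A\quad\text{for }|\alpha|=m,\qquad\text{where }\det B=(1-\tau^2)J.
\end{equation}
By its definition, $c_\alpha$ is holomorphic in an annulus $1-\delta<|\tau|<1$ and continuous up to $\partial\Delta$. If $J\not\equiv0$, then \eqref{poles} and boundary uniqueness show that it continues meromorphically to $\Delta$, with poles only at zeros of $J$. The continuation is the same for all the families, and the $J_j$ have no common zero in $\Delta$. Therefore $c_\alpha\in\A$.

\medskip\noindent
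{\it Step 2: all stationary discs are good.}
The set of $(z,v)$ for which $\phi_{z,v}$ is good is nonempty by Step~1, and closed because $\A$ is closed. It is also open. Indeed, if $\gamma$ comes from a good disc and $w\in\A^{2n}$ is small, with a bound independent of $\beta$, then
$$
(\partial^\beta F)(\gamma+w)=\sum_\alpha\frac{(\partial^{\alpha+\beta}F)\circ\gamma}{\alpha!}\,w^\alpha\in\A .
$$
Since $D\times S^{2n-1}$ is connected, the claim follows.

\medskip\noindent
{\it Step 3: $f$ is CR.}
Fix $a,b\in\{1,\dots,n\}$ and put
$$
h(z)=\rho_{z_a}(z)\,F_{\zeta_b}(z,\rho_z(z)),\qquad z\in\partial D.
$$
We show that $h=0$. As $\zeta_aF_{\zeta_b}$ has degree $0$ in $\zeta$, every stationary disc satisfies $h\circ\phi=\psi^a\,(F_{\zeta_b}\circ\gamma)$, where $\psi^a$ is the $a$-th component of $\psi$. Both factors are in $\A$ by Step~2. Thus
\begin{equation}\label{mean}
\int_0^{2\pi}h(\phi(e^{i\theta}))\,d\theta=0\qquad\text{whenever }\psi^a(0)=0.
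\end{equation}

Every $z\in D$ is the center of such a disc. In fact $\phi_{z,-v}(\tau)=\phi_{z,v}(-\tau)$, so by \eqref{dual} the continuous function $v\mapsto\psi^a_{z,v}(0)$ is odd. If it had no zero on the simply connected sphere $S^{2n-1}$, it would have a continuous logarithm $L$, and $L(-v)-L(v)$ would be both odd and a nonzero constant.

Now let $q\in\partial D$. By strict convexity, the affine function $\ell(z)=\operatorname{Re}\big(\rho_z(q)\cdot(q-z)\big)$ is positive on $\partial D\setminus\{q\}$. Hence for each $\epsilon>0$ there is $C$ such that $|h-h(q)|\le\epsilon+C\ell$ on $\partial D$. Average this inequality over the boundary of a disc as in \eqref{mean} with center $z$. Since $\ell\circ\phi$ is harmonic, we get
$$
|h(q)|\le\epsilon+C\ell(z).
$$
Letting $z\to q$ and then $\epsilon\to0$ gives $h(q)=0$.

As $a,b$ are arbitrary and $\rho_z\neq0$, all the derivatives $F_{\zeta_b}(z,\rho_z(z))$ vanish on $\partial D$. Differentiating \eqref{F} with $\lambda=1$ now yields $df=\sum_bF_{z_b}\,dz_b$ on $T\partial D$. So $f$ is CR, and it extends holomorphically to $D$ by the Hartogs--Bochner theorem. \qed

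\begin{thebibliography}{99}

\bibitem{A07} M.~Agranovsky, Propagation of boundary CR foliations and Morera type theorems for manifolds with attached analytic discs, arXiv:math/0511125.

\bibitem{A09} M.~Agranovsky, Holomorphic extension from the unit sphere in $\C^n$ into complex lines passing through a finite set, arXiv:0910.3592.

\bibitem{AS91} M.~Agranovsky and A.~Semenov, Boundary analogues of the Hartogs theorem, {\em Siberian Math. J.} {\bf 32} (1991), 137--139.

\bibitem{B09} L.~Baracco, Holomorphic extension from a convex hypersurface, arXiv:0911.1521.

\bibitem{BF18} L.~Baracco and M.~Fassina, Orthogonal testing families and holomorphic extension from the sphere to the ball, arXiv:1808.07444.

\bibitem{BTZ07} L.~Baracco, A.~Tumanov and G.~Zampieri, Extremal discs and holomorphic extension from convex hypersurfaces, {\em Ark. Mat.} {\bf 45} (2007), 1--13. Numbering as in arXiv:math/0505122.

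\bibitem{CHL88} C.~H.~Chang, M.~C.~Hu and H.~P.~Lee, Extremal analytic discs with prescribed boundary data, {\em Trans. Amer. Math. Soc.} {\bf 310} (1988), 355--369.

\bibitem{G09} J.~Globevnik, Small families of complex lines for testing holomorphic extendibility, arXiv:0911.5088.

\bibitem{HT83} N.~Hanges and F.~Treves, Propagation of holomorphic extendability of CR functions, {\em Math. Ann.} {\bf 263} (1983), 157--177.

\bibitem{H90} L.~H\"ormander, {\em An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{I12} S.~Ivashkovich, Banach analytic sets and a non-linear version of the Levi extension theorem, arXiv:1203.1433.

\bibitem{L81} L.~Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, {\em Bull. Soc. Math. France} {\bf 109} (1981), 427--474.

\bibitem{S77} E.~L.~Stout, The boundary values of holomorphic functions of several complex variables, {\em Duke Math. J.} {\bf 44} (1977), 105--108.

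\bibitem{T04} A.~Tumanov, A Morera type theorem in the strip, {\em Math. Res. Lett.} {\bf 11} (2004), 23--29.

\bibitem{W21} X.~Wang, Complex geodesics and complex Monge--Amp\`ere equations with boundary singularity II, arXiv:2104.11988.

\bibitem{W78} S.~M.~Webster, On the reflection principle in several complex variables, {\em Proc. Amer. Math. Soc.} {\bf 71} (1978), 26--28.

\end{thebibliography}
\end{document}
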